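\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\Jh}{\widehat{\mathcal J}}
\newcommand{\hh}{\mathcal H}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Oc}{\mathcal O}
\newcommand{\G}{\mathrm G}
\newcommand{\rad}{\mathfrak r}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\eps}{\varepsilon}

\title{The Jordan Distribution beyond Formally Real Algebras\\
and beyond Finite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

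\begin{document}
\maketitle

\begin{abstract}
The dual of a real Jordan algebra carries a canonical distribution whose leaves are
pseudo-Riemannian analogues of coadjoint orbits. Ciaglia, Jost and Schwachh\"ofer found its
regular points and regular orbits for finite-dimensional, formally real algebras. We find them
for all finite-dimensional semisimple real Jordan algebras, where a nilpotent obstruction and one
new family of regular orbits appear. We also find them in the predual of every JBW-factor, where
regularity forces the existence of a trace on the support. For an arbitrary finite-dimensional
Jordan algebra, we prove that positivity of the metric at one point makes the whole orbit a leaf,
and we determine all these Riemannian leaves.
\end{abstract}

\section{Introduction}

The Fisher--Rao metric of classical information geometry and the Bures--Helstrom metric of
quantum information geometry both come from the Jordan product of observables \cite{CJS20}.
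Ciaglia, Jost and Schwachh\"ofer \cite{CJS} explained this by a construction parallel to that of
the symplectic form on a coadjoint orbit. Let $(\J,\circ)$ be a real Jordan algebra and put
$L_ab=a\circ b$. At $\xi\in\J^*$ consider the subspace and the non-degenerate symmetric form
\[
\hh_\xi=\{L_a^*\xi\mid a\in\J\},\qquad \Gc_\xi(L_a^*\xi,L_b^*\xi)=\xi(a\circ b).
\]
The maps $\exp L_a$ generate the structure group $\G(\J)$. We call $\xi$ \emph{regular} if
\begin{equation}\label{eq:reg}
[L_a,L_b]^*\xi\in\hh_\xi\qquad\text{for all }a,b\in\J,
\end{equation}
and we call a $\G(\J)$-orbit regular if all its points are. In finite dimensions, $\xi$ is regular
iff $\hh_\xi$ is the tangent space of its orbit, iff $\xi$ lies on a leaf of $\hh$
\cite[Proposition~4.3]{CJS}. So the regular orbits are the true counterparts of coadjoint orbits.

The main result of \cite{CJS} (Theorem~4.8 and Theorem~B there) concerns a simple, formally real
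algebra of finite dimension. It says that $\xi$ is regular iff no two of its non-zero spectral
coefficients add up to zero. It also says that an orbit is regular iff it lies in
$\pm\overline\Omega$, where $\overline\Omega$ is the closed cone of squares, and that $\Gc$ is
definite exactly on these orbits. The proof diagonalizes $\xi$ in a Jordan frame, and so it needs
both formal reality and finite dimension. The infinite-dimensional case is left there for future work.

Here we remove each of the two hypotheses. In a general simple algebra, $\J^*$ is still identified
with $\J$ by the trace form. An element $x$ now has a complex spectrum, and a nilpotent component
$n(x)$ at the eigenvalue $0$. Let $\Jh$ be the complex simple algebra attached to $\J$
(Section~\ref{sec:prelim}), and let $\Sym_r(\C)$ be the algebra of complex symmetric matrices.

\begin{TheoremA}[cf.\ Theorem \ref{thm:points}]
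An element $x$ of a finite-dimensional simple real Jordan algebra is regular iff no two of its
non-zero eigenvalues add up to zero and, in addition, either $n(x)=0$, or $\Jh\cong\Sym_r(\C)$ and
$n(x)$ has rank one.
\end{TheoremA}

\begin{TheoremB}[cf.\ Theorem \ref{thm:orbits}]
The non-zero regular orbits of finite-dimensional simple real Jordan algebras are the orbits in
$\pm\overline\Omega$ of the formally real algebras, and the orbits of rank one in the algebras of
self-adjoint operators of a non-degenerate symmetric bilinear form over $\R$ or $\C$.
\end{TheoremB}

The orbits of the second kind are flat, and every signature occurs among them. Thus regularity
does not imply definiteness in general. The opposite implication needs no assumption on the algebra.

\begin{TheoremC}[cf.\ Theorem \ref{thm:definite}]
Let $\J$ be any finite-dimensional real Jordan algebra, possibly with radical and without unit. If
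$\Gc_\xi$ is positive definite, then the orbit of $\xi$ is regular. It is isometric to the product
of a Euclidean space and of orbits in the closed cones of simple formally real algebras.
\end{TheoremC}

For indefinite orbits of algebras with radical, no list like Theorem~B can be expected: deciding
regularity includes deciding whether a real polynomial has a real zero
(Proposition~\ref{prop:wild}).

In infinite dimensions, the role of simple formally real algebras is played by JBW-factors. They
include the self-adjoint parts of all von Neumann factors.

\begin{TheoremD}[cf.\ Theorem \ref{thm:JBW}]
A non-zero normal functional $\xi$ on a JBW-factor is regular iff its support algebra has a normal
tracial state with respect to which $\xi$ has a bounded, boundedly invertible density $x$ with
$\Sp(x)\cap\Sp(-x)=\varnothing$. The orbit of $\xi$ is regular iff, moreover, $\xi$ or $-\xi$ is positive.
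\end{TheoremD}

In particular, a density operator on a Hilbert space is regular iff it has finite rank, and a
factor of type~III has no non-zero regular normal functional.

Section~\ref{sec:prelim} collects the algebraic tools. Theorems A and B are proved in
Section~\ref{sec:ss}, Theorem~C in Section~\ref{sec:rad}, and Theorem~D in Section~\ref{sec:JBW}.
Section~\ref{sec:ex} contains examples, and Section~\ref{sec:disc} compares the results with related work.

\section{Preliminary material}\label{sec:prelim}

\subsection{Notation and standard facts}

Outside Section~\ref{sec:JBW}, all algebras are finite-dimensional. We put $U_a=2L_a^2-L_{a^2}$ and
$\tau(a,b)=\operatorname{tr}L_{a\circ b}$. The form $\tau$ is associative. The algebra is
semisimple iff $\tau$ is non-degenerate, and formally real iff $\tau$ is positive definite.
Juxtaposition denotes an associative product, for which $a\circ b=\frac12(ab+ba)$ and $U_ab=aba$.
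For an idempotent $e$, the $\lambda$-eigenspace of $L_e$ is $\J(e,\lambda)$. We use the following
facts, for which see \cite{Jac,FK}.
\begin{enumerate}
\item[(F1)] Orthogonal idempotents $e_i$ with sum $1$ give a $\tau$-orthogonal Peirce decomposition
$\J=\bigoplus_{i\le j}\J_{ij}$ with the usual multiplication rules. For any idempotent $e$ and
$s,s'\in\J(e,1)$, $z\in\J(e,0)$, we have $[L_s,L_z]=0$, and
$L_{s\circ s'}=L_sL_{s'}+L_{s'}L_s$ on $\J(e,\frac12)$.
\item[(F2)] The maps $[L_a,L_b]$ are derivations. If $a$ is nilpotent, so is $L_a$. If $w^2=1$, then
$U_w$ is an involutive automorphism.
\item[(F3)] A Jordan algebra generated by two elements and a unit embeds in an associative algebra
(Shirshov--Cohn).
\item[(F4)] A semisimple algebra is a direct sum of unital simple ideals, and $a\in U_a\J$ for each of
its elements $a$.
\item[(F5)] A complex simple algebra is the complexification of a formally real one. If its rank is
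$r\ge2$, it has a Peirce constant $d\ge1$: orthogonal idempotents $e_i,e_j$ of ranks $\rho,\rho'$ have
$\dim\J_{ii}=\rho+\frac d2\rho(\rho-1)$ and $\dim\J_{ij}=d\rho\rho'$. The case $d=1$ is $\Sym_r(\C)$,
whose automorphisms are the conjugations by complex orthogonal matrices.
\end{enumerate}

Let $\J$ be real and simple. If $\J\otimes\C$ is simple, we call $\J$ \emph{central} and put
$\Jh=\J\otimes\C$. Otherwise $\J$ is a complex simple algebra regarded as real, and we put $\Jh=\J$.
Splitting the associative algebra $\C[x]\subset\Jh$ into local algebras gives
\begin{equation}\label{eq:JC}
x=\sum_{i\ge0}(\lambda_ie_i+n_i).
\end{equation}
Here the $\lambda_i$ are distinct, the $e_i$ are orthogonal idempotents with sum $1$, and
$n_i\in\Jh_{ii}$ is nilpotent. We take $\lambda_0=0$, allow only $e_0$ to vanish, and put $n(x)=n_0$.
The $\lambda_i$ with $e_i\ne0$ are the eigenvalues of $x$. For $x\in\J$, both $e_0$ and $n(x)$ lie in $\J$.

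\subsection{A criterion for regularity}

The annihilator of $\hh_\xi$ is $K_\xi=\{a\mid\xi(a\circ\J)=0\}$. Hence $\xi$ is regular iff
\begin{equation}\label{eq:ann}
\xi([L_b,L_c]a)=0\qquad\text{for all }a\in K_\xi,\ b,c\in\J.
\end{equation}
For semisimple $\J$ we identify $x$ with $\tau(x,\cdot)$. This identifies $L_a$ with $L_a^*$.

\begin{Lemma}\label{lem:crit}
An element $x$ of a semisimple algebra is regular iff, for all $a$,
\begin{equation}\label{eq:crit}
a\circ x=0\quad\Longrightarrow\quad[L_a,L_x]=0.
\end{equation}
In any Jordan algebra, \eqref{eq:crit} implies that $a\circ x^2=0$ and $U_xa=0$ whenever $a\circ x=0$.
\end{Lemma}

\begin{proof}
We have $K_x=\ker L_x$, and associativity of $\tau$ gives
$\tau(x,[L_b,L_c]a)=\tau([L_a,L_x]b,c)$. So \eqref{eq:ann} is equivalent to \eqref{eq:crit}. For the
last assertion, apply $[L_a,L_x]$ to $x$.
\end{proof}

Condition \eqref{eq:crit} is unchanged by complexification, and it passes to subalgebras containing
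$x$. In a direct sum it holds iff it holds for each component. The semisimple case therefore reduces
to the simple one.

\section{Semisimple Jordan algebras}\label{sec:ss}

\subsection{Regular points}

\begin{Theorem}\label{thm:points}
Let $\J$ be a simple real Jordan algebra, and write $x\in\J$ as in \eqref{eq:JC}. Then $x$ is regular
iff both of the following hold:
\begin{enumerate}
\item[$(1)$] $\lambda_i+\lambda_j\ne0$ for all $i,j\ge1$;
\item[$(2)$] $n(x)=0$, or $\Jh\cong\Sym_r(\C)$ and $n(x)$ is a matrix of rank one.
\end{enumerate}
\end{Theorem}

\begin{proof}
We check \eqref{eq:crit} in $\Jh$, which we rename $\J$, and we put $n=n(x)$. By (F2), the only
eigenvalue of $L_x$ on $\J_{ij}$ is $\frac12(\lambda_i+\lambda_j)$, and the only eigenvalue of $L_{x^2}$
there is $\frac12(\lambda_i^2+\lambda_j^2)$.

Assume (1) and (2), and let $a\circ x=0$. By (1), $a\in\J_{00}$, so $a\circ n=0$ and
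$[L_a,L_x]=[L_a,L_n]$ by (F1). This vanishes if $n=0$. Otherwise $n=vv^T$ with $0\ne v\in\C^r$, and
$(av)v^T+v(av)^T=0$ forces $av=0$. Then $an=na=0$, and $[L_a,L_n]=\frac14\operatorname{ad}[a,n]=0$.

Now let $x$ be regular. If $\lambda_i=-\lambda_j\ne0$, then $L_x$ is nilpotent on $\J_{ij}\ne0$ while
$L_{x^2}$ is invertible there. This contradicts Lemma~\ref{lem:crit}, so (1) holds. For (2), suppose
$n\ne0$. We work in the algebra $\J_{00}$, with unit $e_0$, in which $n$ satisfies \eqref{eq:crit}. By (F4),
every $y\in\J_{00}$ lies in $U_y\J=U_y\J_{00}$.

\emph{Step 1: $n^2=0$.} Suppose $n^k=0\ne n^{k-1}$ with $k\ge3$. Choose $b\in\J_{00}$ with
$U_{n^{k-1}}b\ne0$. By (F3) we may compute associatively with $n$ and $b$. The element
\[
a=n^{k-1}bn^{k-3}+n^{k-3}bn^{k-1}-n^{k-2}bn^{k-2}
\]
is a Jordan polynomial in $n$ and $b$. It satisfies
$na=n^{k-2}bn^{k-1}-n^{k-1}bn^{k-2}=-an$. So $a\circ n=0$, but $U_na=-U_{n^{k-1}}b\ne0$. This
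contradicts Lemma~\ref{lem:crit}.

\emph{Step 2: a copy of $\Sym_2(\C)$ containing $n$.} (This is a simple case of Jacobson's embedding
of nilpotent elements \cite{Jac58}.) Choose $b\in\J_{00}$ with $nbn=n$. After replacing $b$ by $bnb$, we also
have $bnb=b$. Put
\[
m=(1-\tfrac12nb)\,b\,(1-\tfrac12bn)=b-n\circ b^2+\tfrac14U_nb^3 .
\]
From $n^2=0$ we get $nmn=n$ and $mnm=m$. Also $m^2=0$, because $b(1-\frac12bn-\frac12nb)b=0$. Put
\[
f=2\,n\circ m,\qquad s=n+m,\qquad w=\sqrt{-1}\,(n-m).
\]
Then $f$ is an idempotent, $n,m\in\J(f,1)$, $s^2=w^2=f$ and $s\circ w=0$. The automorphism $U_w$ of
$\J(f,1)$ exchanges the orthogonal idempotents $c_\pm=\frac12(f\pm s)$. So they have the same rank
$\rho\ge1$. Write $\J(f,1)=\J_{++}\oplus\J_{+-}\oplus\J_{--}$, and note that $w\in\J_{+-}$.

\emph{Step 3: a dimension count.} Let $a\in\J_{+-}$ with $w\circ a=0$. Since $s\circ a=0$, we have
$n\circ a=m\circ a=0$. Then \eqref{eq:crit} gives
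\[
0=[L_a,L_n]m=a\circ(n\circ m)=\tfrac12a .
\]
Thus $L_w\colon\J_{+-}\to\J_{++}\oplus\J_{--}$ is injective. Its image is fixed by $U_w$, by (F3) and
$w^2=f$. As $U_w$ exchanges $\J_{++}$ and $\J_{--}$, it follows that $\dim\J_{+-}\le\dim\J_{++}$. By (F5)
this reads $d\rho^2\le\rho+\frac d2\rho(\rho-1)$, that is, $d(\rho+1)\le2$. Hence $d=\rho=1$. So
$\J\cong\Sym_r(\C)$ and $f$ has rank two. The non-zero matrix $n=fnf$ has square zero, so it has rank one.
\end{proof}

\subsection{Regular orbits}

The failure of formal reality can be detected at any primitive idempotent.

\begin{Lemma}\label{lem:root}
Let $\J$ be simple and not formally real, and let $c_1,\dots,c_r\in\J$ be orthogonal primitive
idempotents with sum $1$. Then one of the following holds:
\begin{enumerate}
\item[$(a)$] there is $z\in\J_{11}$ with $z^2=-c_1$;
\item[$(b)$] $\J$ is central, and there are $j\ne1$ and $z\in\J_{1j}$ with $z^2=-(c_1+c_j)$.
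\end{enumerate}
\end{Lemma}

\begin{proof}
For $y\in\J_{ii}$, the associative algebra generated by $y$ and $c_i$ is local, since $c_i$ is primitive.
So $y$ is either invertible in $\J_{ii}$ or nilpotent. In the second case
$\tau(y,c_i)=\tau(y,y)=0$. Note also that $\tau(c_i,c_i)>0$, and that $\tau$ is non-degenerate on each
Peirce space.

If $\dim\J_{11}>1$, choose $y\in\J_{11}$ with $\tau(y,c_1)=0\ne\tau(y,y)$. Then no $y-\lambda c_1$ with
$\lambda\in\R$ is nilpotent. So the local algebra of $y$ has residue field $\C$, and hence contains a copy
of $\C$. This gives (a).

Let $\J_{11}=\R c_1$. Then $\J$ is central, and $\J_{1j}\ne0$ for all $j$ by (F5). For $z\in\J_{ij}$ with
$i\ne j$ we have
\begin{equation}\label{eq:square}
z^2\in\J_{ii}\oplus\J_{jj},\qquad\tau(z^2,c_i)=\tau(z^2,c_j)=\tfrac12\tau(z,z).
\end{equation}
Take $z\in\J_{1j}$ with $\tau(z,z)\ne0$. Both components of $z^2$ are invertible, so $U_z$ maps $\J_{jj}$
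injectively into $\J_{11}$. Hence $\J_{jj}=\R c_j$ for all $j$. The $c_j$ therefore have rank one in $\Jh$,
and $\tau(c_j,c_j)$ does not depend on $j$. By \eqref{eq:square}, there is $\kappa>0$ with
$z^2=\kappa\tau(z,z)(c_i+c_j)$ for all $z\in\J_{ij}$, $i\neq j$.

If (b) fails, then $\tau$ is positive definite on every $\J_{1j}$. For $i\ne1$, choose $z\in\J_{1i}$ with
$z^2=c_1+c_i$ and put $w=z+1-c_1-c_i$. The automorphism $U_w$ exchanges $c_1$ and $c_i$ and fixes the other
$c_j$, so it maps $\J_{1j}$ onto $\J_{ij}$ for $j\ne1,i$. Thus $\tau$ is positive definite on $\J$, a contradiction.
\end{proof}

Let $\beta$ be a non-degenerate symmetric bilinear form on a vector space $V$ over $\R$ or $\C$. We
write $\Sym(V,\beta)$ for the real Jordan algebra of $\beta$-self-adjoint operators. Ranks are taken over
the ground field of $V$.

\begin{Theorem}\label{thm:orbits}
Let $\J$ be a simple real Jordan algebra. An orbit $\Oc\ne\{0\}$ is regular iff
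\begin{enumerate}
\item[$(1)$] $\J$ is formally real and $\Oc\subset\pm\overline\Omega$, or
\item[$(2)$] $\J\cong\Sym(V,\beta)$ and $\Oc$ consists of operators of rank one.
\end{enumerate}
\end{Theorem}

\begin{proof}
In $\Sym(V,\beta)$, the maps $\exp(L_a)x=e^{a/2}xe^{a/2}$ preserve the rank, and operators of rank one are
regular by Theorem~\ref{thm:points}. The formally real case is \cite[Theorem~4.8]{CJS}. It remains to
prove (2) when $\Oc$ is regular and $\J$ is not formally real.

\emph{Step 1: $\Oc$ or $-\Oc$ contains an idempotent.} Let $x\in\Oc$, and suppose first that $n=n(x)\ne0$.
Then $n$ has rank one in $\Jh\cong\Sym_r(\C)$. Choose $m\in\J(e_0,1)$ with $\tau(m,n)\ne0$. We have
$\exp(tL_m)x=(x-n)+n_t$, where $n_t=\exp(tL_m)n\in\J(e_0,1)$ has rank one. For small $t\ne0$ we have
$\tau(n_t,1)\ne0$, so $n_t$ is a non-zero multiple of an idempotent. We may therefore assume $n(x)=0$.

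Now $x$ is invertible in the real associative algebra $A$ spanned by its positive powers, whose unit is
$1-e_0$. In each local factor of $A$, either $x$ or $-x$ is an exponential. So there is $y\in A$ with
$\exp(L_y)x=e_+-e_-$, where $e_\pm$ are orthogonal idempotents. One of them vanishes, by
Theorem~\ref{thm:points}(1). After a change of sign, $\Oc$ contains $e=c_1+\dots+c_k$, where $k\ge1$ and
$c_1,\dots,c_r$ are as in Lemma~\ref{lem:root}.

\emph{Step 2: case $(a)$ of Lemma~\ref{lem:root}.} The orbit contains
\[
\exp(tL_z)e=(\cos t)c_1+(\sin t)z+c_2+\dots+c_k .
\]
Regularity at $t=\pi$ forces $k=1$. At $t=\pi/2$ we get $z\in\Oc$. If $\J$ were central, $z$ would have both
eigenvalues $\pm\sqrt{-1}$. So $\J$ is complex. If $r=1$, then $\J=\C$ and (2) holds. If $r\ge2$, then by
(F5) some element of $\J_{12}$ has square $-(c_1+c_2)$, and we go on to Step~3 with $k=1$.

\emph{Step 3: $z\in\J_{1j}$ and $z^2=-(c_1+c_j)$.} Here $\J$ is central or $k=1$. Put $f=c_1+c_j$ and
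$s=c_1-c_j$. The map $\exp(tL_z)$ sends $f$ to $(\cos t)f+(\sin t)z$, and it fixes $s$ and all $c_i$ with $i\ne1,j$.
If $j\le k$, then $\J$ is central and $z+e-f\in\Oc$ has the eigenvalues $\pm\sqrt{-1}$, which is impossible. So
$j>k$, and $\Oc$ contains
\[
\tfrac12\bigl((\cos t)f+(\sin t)z+s\bigr)+c_2+\dots+c_k .
\]
At $t=\pi$ this is $-c_j+c_2+\dots+c_k$, which forces $k=1$. At $t=\pi/2$ it is then $\frac12(z+s)$, a
non-zero element of square zero. By Theorem~\ref{thm:points}(2), $\Jh$ is an algebra of complex symmetric
matrices and this element has rank one. Hence so do all elements of $\Oc$.

If $\J$ is complex, this is (2). If $\J$ is central, then by (F5) it is the fixed algebra of
$X\mapsto\theta X\theta^{-1}$, where $\theta$ is complex conjugation followed by an orthogonal matrix. The map
$\theta^2$ is scalar and orthogonal, so $\theta^2=\pm1$. As $\theta$ preserves the image of $c_1$, which is a
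complex line, $\theta^2=1$. The standard form is real on the fixed space $V$ of $\theta$, and with $\beta$ its
restriction we get $\J\cong\Sym(V,\beta)$.
\end{proof}

\section{Riemannian leaves of arbitrary Jordan algebras}\label{sec:rad}

The form $\Gc_\xi$ is positive definite iff $\xi(a^2)\ge0$ for all $a$. We call such $\xi$ \emph{positive}.
The negative definite case follows by a change of sign. The radical $\rad$ of $\J$ is an ideal of nilpotent
elements, and $\J=S\oplus\rad$ for a semisimple subalgebra $S$, by the Albert--Penico theorem \cite{Jac}.

\begin{Theorem}\label{thm:definite}
Let $\xi$ be a positive functional on a finite-dimensional real Jordan algebra $\J$. Then its orbit is
regular and is isometric to a Riemannian product
\[
\R^k\times\Oc_1\times\dots\times\Oc_l,
\]
where $\Oc_i$ is an orbit in the closed cone of the $i$-th formally real simple ideal of $\J/\rad$, with its
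metric $\Gc$. If $\J$ is unital, then $k=0$.
\end{Theorem}

\begin{proof}
Let $e$ be the unit of $S$, with $e=0$ if $S=0$. Put $V=\J(e,\frac12)$, $Z=\J(e,0)$ and
$\rad_1=\rad\cap\J(e,1)$. Since $e$ is a unit modulo $\rad$, we have $\rad=\rad_1\oplus V\oplus Z$. If $\J$ is
unital, then $1-e$ is a nilpotent idempotent, so $V=Z=0$. The form $B(a,b)=\xi(a\circ b)$ is positive
semidefinite, so $a\in K_\xi$ iff $B(a,a)=0$.

\emph{Step 1: removing most of the radical.} Let $a\in\rad$ and $j\ge2$. If $a^{j+1}\in K_\xi$, then
$B(a^j,a^j)=B(a^{j-1},a^{j+1})=0$. Descending induction gives $a^2\in K_\xi$, so
$\rad\circ\rad\subset K_\xi$. Put
\[
W=(\rad_1+Z)\circ V,\qquad\rad^3=(\rad\circ\rad)\circ\rad,\qquad I=\rad_1+W+\rad^3 .
\]
Then $\xi(\rad^3)=0$. For $w\in W\subset V$ we have $\xi(w)=2B(w,e)=0$. For $a\in\rad_1$ we have
$B(a,a)=B(a^2,e)=0$, hence $\xi(a)=B(a,e)=0$. So $\xi(I)=0$.

The space $I$ is an ideal. Indeed, $\rad^3$ is an ideal by the linearized Jordan identity
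\begin{multline*}
((a\circ b)\circ c)\circ y+((a\circ y)\circ c)\circ b+((b\circ y)\circ c)\circ a\\
=(a\circ b)\circ(c\circ y)+(a\circ y)\circ(c\circ b)+(b\circ y)\circ(c\circ a),
\end{multline*}
applied with $a,b,c\in\rad$. Further, $\J\circ\rad_1\subset\rad_1+W$ and $\rad\circ W\subset\rad^3$, while
$S\circ W\subset W$ by (F1).

The orbit of $\xi$ lies in $(\J/I)^*$, and $\hh$ and $\Gc$ along it can be computed in $\J/I$. So we may assume
$I=0$. Then
\[
\J=S\oplus V\oplus Z,\qquad Z\circ(S+V)=0,\qquad\rad\circ\rad\subset Z,\qquad\rad^3=0 .
\]

\emph{Step 2: product coordinates.} Let $\beta$ and $\gamma$ be the restrictions of $B$ to $V$ and $Z$. Let
$\bar V$ and $\bar Z$ be the Euclidean spaces obtained by dividing out their null spaces. Put
$\pi(s)=2L_s|_V$ for $s\in S$. By (F1), $\pi$ is a Jordan homomorphism.

For $v,v'\in V$, the derivation $[L_v,L_{v'}]$ kills $e$, so it preserves $\J(e,1)=S$. Its image lies in $\rad$, so
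it kills $S$. This shows that each $\pi(s)$ is $\beta$-symmetric, and so acts on $\bar V$. The functional
$\xi(v)=2B(e,v)$ vanishes on the null space of $\beta$. Hence $\xi|_V=2\beta(m_0,\cdot)$ for some $m_0\in\bar V$.

Write $a=s+v+z$ and $a'=s'+v'+z'$. Define an embedding $\Phi\colon S^*\times\bar V\times\bar Z\to\J^*$ by
\[
\Phi(\rho,m,y)(a)=\rho(s)+\beta(\pi(s)m,m)+2\beta(m,v)+\xi(z)+\gamma(y,z).
\]
Then $\xi=\Phi(\rho_0,m_0,0)$ for some $\rho_0\in S^*$. Since $\gamma(y,\rad\circ\rad)=0$, expansion gives
\begin{align}
\Phi(\rho,m,y)(a\circ a')&=\rho(s\circ s')+\beta\bigl(v+\pi(s)m,\,v'+\pi(s')m\bigr)+\gamma(z,z'),\label{eq:Phi}\\
d\Phi(\dot\rho,\dot m,\dot y)(a')&=\dot\rho(s')+2\beta\bigl(\dot m,\,v'+\pi(s')m\bigr)+\gamma(\dot y,z').\notag
\end{align}
So the vector field $L_a^*$ is $\Phi$-related to the complete affine vector field
\begin{equation}\label{eq:field}
\dot\rho=L_s^*\rho,\qquad\dot m=\tfrac12(v+\pi(s)m),\qquad\dot y=z .
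\end{equation}

\emph{Step 3: the semisimple factor.} Take $a=a'$ in \eqref{eq:Phi}, with $v$ representing $-\pi(s)m_0$ and $z=0$.
This shows that $\rho_0$ is positive. Let $c$ be a primitive idempotent in a simple ideal of $S$ that is not
formally real. Lemma~\ref{lem:root} gives an element $u$ with $-u^2=c$ or $-u^2=c+c'$, where $c'$ is an idempotent.
Hence $0\le\rho_0(c)\le-\rho_0(u^2)\le0$. So $\rho_0$ kills the unit of this ideal, and by the Cauchy--Schwarz
inequality it kills the ideal.

On each formally real simple ideal, $\rho_0$ lies in the closed cone, because the cone is self-dual. Thus its
$\G(S)$-orbit is a product $\Oc'=\Oc_1\times\dots\times\Oc_l$, which is regular and Riemannian by
\cite[Theorem~B]{CJS}.

The flows of \eqref{eq:field} preserve the connected manifold $\Oc'\times\bar V\times\bar Z$, and these fields span
each of its tangent spaces. So $\Phi$ maps it onto the orbit of $\xi$, and this orbit is regular. By
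\eqref{eq:Phi} and \eqref{eq:field}, $\Phi^*\Gc=\Gc_{\Oc'}\oplus4\beta\oplus\gamma$.
\end{proof}

\section{JBW-factors}\label{sec:JBW}

Let $M$ be a JBW-factor with predual $M_*$, and define regularity by \eqref{eq:reg}. For a projection $e$, put
$M_e=U_eM$. A state $t$ is \emph{tracial} if $t((a\circ b)\circ c)=t(a\circ(b\circ c))$ for all $a,b,c$.

\begin{Theorem}\label{thm:JBW}
A functional $0\ne\xi\in M_*$ is regular iff
\begin{equation}\label{eq:density}
\xi(a)=t(x\circ U_ea)\qquad(a\in M)
\end{equation}
for a projection $e$, a normal tracial state $t$ on $M_e$, and an element $x\in M_e$ whose spectrum in $M_e$
satisfies $\Sp(x)\cap\Sp(-x)=\varnothing$. In this case $D^*\xi\in\hh_\xi$ for every derivation $D$ of $M$.
The orbit of $\xi$ is regular iff $\xi$ is regular and $\xi$ or $-\xi$ is positive.
\end{Theorem}

The spectral condition includes the invertibility of $x$ in $M_e$. We use the following known results.
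\begin{enumerate}
\item[(W1)] $M$ is the Albert algebra, a spin factor, or the self-adjoint part of a real von Neumann algebra $R$
\cite{HOS}.
\item[(W2)] If every isometry in a real von Neumann algebra is unitary, then its complexification is a finite von
Neumann algebra \cite{ARU,Li}.
\item[(W3)] Every derivation of a JB-algebra is a pointwise norm limit of sums of maps $[L_a,L_b]$ \cite{Up}.
Hence a tracial state vanishes on its image.
\item[(W4)] Let $\sigma$ be the modular group of a faithful normal positive functional $\varphi$ on a von Neumann
algebra. If $\varphi(ay)=\varphi(yb)$ for all $y$, then $a$ is in the domain of $\sigma_{-i}$ and
$b=\sigma_{-i}(a)$ \cite[Section~VIII.3]{Tak}.
\end{enumerate}

\subsection{Regularity forces a trace}

In this subsection, $M=R_{\rm sa}$ and $\xi\ne0$ is regular. Let $N=R+iR$ be the complexification, with its
conjugation fixing $R$. Extend $\xi$ by zero on the skew-adjoint elements of $R$, and then complex linearly to $N$. The
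extension is hermitian and commutes with conjugation. So in its Jordan decomposition $\xi=\xi_+-\xi_-$, the
orthogonal supports $e_\pm$ lie in $M$. Put $e=e_++e_-$.

An \emph{$n$-system} is a family $v_1,\dots,v_n\in R$ with $v_i^*v_j=\delta_{ij}p$ for a projection $p\ne0$.
For non-zero orthogonal projections $f_1,\dots,f_n\in M$, there is an $n$-system with $v_j=f_jv_j$. Indeed, the
central support in $N$ of a non-zero projection of $M$ is fixed by conjugation. It is therefore central in $M$, and
equals $1$. So $f_jRp\ne0$ for each non-zero projection $p\in M$. Given $v_1,\dots,v_{j-1}$ with source $p$, let $v_j$ be
the polar part of a non-zero element of $f_jRp$, and multiply the earlier $v_i$ on the right by $v_j^*v_j$.

\begin{Lemma}\label{lem:bound}
There is a constant $C$ with the following property. For every $n$, every $n$-system and every real
skew-symmetric $n\times n$ matrix $\kappa$, there is $c\in M$ with $\|c\|\le C\|\kappa\|$ such that
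$k=\sum\kappa_{ij}v_iv_j^*$ satisfies
\begin{equation}\label{eq:kc}
\xi((k-c)y)=\xi(y(k+c))\qquad(y\in N).
\end{equation}
\end{Lemma}

\begin{proof}
By regularity, the equation $2[L_a,L_b]^*\xi=L_c^*\xi$ defines a bilinear map $(a,b)\mapsto c$ from $M\times M$
to $M/K_\xi$. It is separately continuous by the closed graph theorem, hence bounded. So $c$ can be chosen with
$\|c\|\le C\|a\|\|b\|$. For $k=[a,b]$, the equation says that $\xi(ky-yk)=\xi(cy+yc)$ for $y\in M$. Both sides
vanish for skew-adjoint $y\in R$, so \eqref{eq:kc} holds.

The matrix $\kappa$ is orthogonally equivalent to a direct sum of skew $2\times2$ blocks and a zero block. Hence
$\kappa=[A,B]$ with $A,B$ real symmetric, $\|A\|\le1$ and $\|B\|\le\|\kappa\|$. Take for $a,b$ the images of $A,B$ under
the $*$-homomorphism $E_{ij}\mapsto v_iv_j^*$.
\end{proof}

The next lemma rests on the logarithmic growth of triangular truncation, tested as usual on the Hilbert
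matrix \cite{KP}. Assume $e_+\ne0$, and let $\varphi$ be the restriction of $\xi$ to $N_+=e_+Ne_+$. It is positive
and faithful.

\begin{Lemma}\label{lem:tri}
Let $N_+$ act as a von Neumann algebra on a Hilbert space, and let $h$ be a positive, injective, self-adjoint
operator such that $h^{it}$ implements the modular group of $\varphi$. Fix $n$. Suppose that for every
$\eps\in(0,1)$ there are an $n$-system in $e_+Re_+$, a unit vector $\zeta=p\zeta$, and unit vectors $\eta_j$ in the
spectral subspaces of $h$ for intervals $[\alpha_j,\beta_j]\subset(0,\infty)$, with
\[
\|\eta_j-v_j\zeta\|\le\eps,\qquad\beta_{j+1}\le\eps\alpha_j .
\]
Then $\frac12+\frac13+\dots+\frac1n\le\pi C$.
\end{Lemma}

\begin{proof}
Put $\kappa_{ij}=1/(j-i)$ for $i\ne j$ and $\kappa_{ii}=0$. Hilbert's inequality gives $\|\kappa\|\le\pi$. Take $k$ and $c$ from
Lemma~\ref{lem:bound}, and replace $c$ by $e_+ce_+$. Then $\varphi((k-c)y)=\varphi(y(k+c))$ for $y\in N_+$. By (W4), for $i<j$,
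\[
|\langle(k-c)\eta_j,\eta_i\rangle|=|\langle(k+c)h\eta_j,h^{-1}\eta_i\rangle|\le\pi(1+C)\eps .
\]
Now $\langle kv_j\zeta,v_i\zeta\rangle=\kappa_{ij}$ and $c$ is self-adjoint. Hence
$\langle cv_j\zeta,v_i\zeta\rangle=|i-j|^{-1}+O(\eps)$ for all $i\ne j$, with a constant depending only on $C$. For the
unit vector $\eta=n^{-1/2}\sum_jv_j\zeta$ we obtain
\[
\pi C\ge\langle c\eta,\eta\rangle\ge\frac1n\sum_{i\ne j}\frac1{|i-j|}-\pi C-O(n\eps)
=2\sum_{j=2}^n\frac1j-\pi C-O(n\eps).
\]
Let $\eps\to0$.
\end{proof}

\begin{Proposition}\label{prop:trace}
There are a faithful normal tracial state $t$ on $eNe$ and an invertible $x\in M_e$ such that $\xi(y)=t(xeye)$
for all $y\in N$.
\end{Proposition}

\begin{proof}
Suppose $N_+$ is infinite. By (W2), there is $u\in e_+Re_+$ with $u^*u=e_+$ and $p=e_+-uu^*\ne0$. The elements
$w_j=u^jp$ satisfy $w_i^*w_j=\delta_{ij}p$. Work in the GNS representation of $\varphi$, with cyclic vector $\Omega_\varphi$ and
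modular operator $\Delta$, and put $\zeta=\varphi(p)^{-1/2}p\Omega_\varphi$. The projections $w_jw_j^*$ are orthogonal, so
\[
\|\Delta^{1/2}w_j\zeta\|^2=\varphi(w_jw_j^*)/\varphi(p)\longrightarrow0 .
\]
The spectral measures of $\Delta$ in the unit vectors $w_j\zeta$ are thus probability measures on $(0,\infty)$ that
concentrate at $0$. Given $n$ and $\eps$, we can choose successively $n$ of the $w_j$, and compact intervals carrying
almost all of their spectral measures, with $\beta_{j+1}\le\eps\alpha_j$. Projecting and normalizing gives the vectors
$\eta_j$. So Lemma~\ref{lem:tri} applies with $h=\Delta$ for every $n$, which is absurd.

Thus $e_+$ is finite. The same argument for $-\xi$ shows that $e_-$ is finite, and hence so is $e$. The finite algebra $eNe$
has the faithful normal functional $\xi_++\xi_-$, so it has a faithful normal tracial state $t$. By averaging, we may assume
that $t$ commutes with conjugation. The density $x=x_+-x_-$ of $\xi$ with respect to $t$ is self-adjoint and affiliated
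with $eNe$, and $x_\pm$ has support $e_\pm$. By uniqueness of the density, its spectral projections lie in $M$.

The unitaries $x_+^{it}$ implement the modular group of $\varphi$. Suppose $\log x_+$ is unbounded on the range of $e_+$. Then,
for all $n$ and $\eps$, there are intervals as in Lemma~\ref{lem:tri} whose spectral projections $f_j$ for $x_+$ are non-zero.
Choose an $n$-system with $v_j=f_jv_j$, and put $\eta_j=v_j\zeta$ for a unit vector $\zeta=p\zeta$. The lemma with $h=x_+$ again gives a
contradiction. So $\log x_+$ is bounded, and likewise $\log x_-$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:JBW}}

\emph{Sufficiency.} The operator $L_x$ is invertible on $M_e$. If $M=R_{\rm sa}$, this holds because $2L_x$ is the sum of
the commuting left and right multiplications by $x$ on $eNe$. That sum has spectrum in $\Sp(x)+\Sp(x)$, and it commutes
with the involution and the conjugation. In the other cases of (W1), $x$ has finite spectrum and we use the Peirce
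decomposition.

Let $D$ be a derivation of $M$. Then $v=De$ lies in $M(e,\frac12)$, and the Peirce rules give
\[
[L_v,L_e]e=\tfrac14v,\qquad[L_v,L_e]^*\xi=-\tfrac12L_v^*\xi .
\]
The derivation $D_0=D-4[L_v,L_e]$ kills $e$. So it commutes with $U_e$ and restricts to $M_e$. Choose $c\in M_e$ with
$c\circ x=-D_0x$. By (W3),
\[
\xi(D_0a)=-t(D_0x\circ U_ea)=t(x\circ(c\circ U_ea))=\xi(c\circ a).
\]
Hence $D^*\xi=L_{c-2v}^*\xi\in\hh_\xi$.

\emph{Necessity.} Let $M=R_{\rm sa}$, and take $t$ and $x$ from Proposition~\ref{prop:trace}. Suppose that
$\pm\lambda\in\Sp(x)$ with $\lambda>0$. For $0<\eps<\lambda$, let $f_1$ and $f_2$ be the spectral projections of $x$ for the
$\eps$-neighbourhoods of $\lambda$ and $-\lambda$. Choose a $2$-system with $v_j=f_jv_j$, and put $v=v_1v_2^*$ and $k=v-v^*$.
Lemma~\ref{lem:bound}, after compression by $e$, gives $c\in M_e$ with $\|c\|\le C$ and $xk-kx=xc+cx$. With $c'=f_1cf_2$ we get
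\[
xv-vx=xc'+c'x .
\]
The left side has norm at least $2\lambda-2\eps$, and the right side at most $2C\eps$. This is impossible for small $\eps$.

If $M$ is a spin factor or the Albert algebra, its trace makes it a Hilbert space. So every $\xi\ne0$ has the form
\eqref{eq:density}, where $x=\sum\lambda_ic_i$ is a finite spectral sum with $\lambda_i\ne0$ and $e=\sum c_i$. If
$\lambda_i=-\lambda_j$, take $0\ne v\in M_{ij}$. Then $[L_v,L_{c_i}]x=\frac12\lambda_iv$ is non-zero and orthogonal to $M\circ x$.
So $\xi$ is not regular.

\emph{Orbits.} Let $\xi$ be regular, with $t$ and $x$ as just obtained. Suppose neither $\xi$ nor $-\xi$ is positive, and put
$z=-\log|x|\in M_e$. Then $(\exp L_z)^*\xi$ has density $x|x|^{-1}$ with respect to the same trace. This density has
spectrum $\{1,-1\}$, so by the argument just given the functional is not regular.

Finally, let $\xi$ be positive. It suffices to show that $(\exp L_a)^*\xi=U_y^*\xi$, where $y=\exp(a/2)$, is again positive and regular.
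Positivity is clear, and this settles the spin and Albert cases. For $M=R_{\rm sa}$, put $b=yx^{1/2}\in Re$. Then $b^*b$ is
invertible in $M_e$. So $b=v|b|$ with $v\in R$ and $v^*v=e$. The functional $U_y^*\xi=t(b^*\,\cdot\,b)$ has the form
\eqref{eq:density}, with projection $vv^*$, trace $t(v^*\,\cdot\,v)$ and positive invertible density $bb^*$. It is therefore
regular. The case of negative $\xi$ follows by a change of sign.\qed

\section{Examples}\label{sec:ex}

\subsection{Orbits of rank one}

The orbits in Theorem~\ref{thm:orbits}(2) consist of the functionals $\xi_v(a)=\pm\operatorname{Re}\beta(av,v)$ with
$v\ne0$. The field $L_a^*$ lifts to $\dot v=\frac12av$, and $\xi_v(a^2)=\pm4\operatorname{Re}\beta(\dot v,\dot v)$. So the orbit is
$(V\setminus\{0\})/\{\pm1\}$ with the flat metric $\pm4\operatorname{Re}\beta$, which can have any signature.

In contrast, the Jordan algebras of all real $r\times r$ matrices ($r\ge2$) and of pseudo-Hermitian complex matrices of
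indefinite signature have $d=2$. They have no non-zero regular orbit. Their non-zero nilpotent elements are never regular,
although they satisfy the eigenvalue condition of \cite{CJS}.

\subsection{Gaussian measures}

The polynomials $f(q)=\frac12q^TAq+v^Tq+c$ on $\R^n$ form a Jordan algebra without unit under
$f\circ g=\nabla f\cdot\nabla g$. Indeed, this product is the limit, as $\eps\to0$, of the product $XY+YX$ of the symmetric
matrices $\left(\begin{smallmatrix}A&\eps v\\\eps v^T&2\eps^2c\end{smallmatrix}\right)$. Expectation with respect to a Gaussian
measure is a positive functional, and $\xi(f\circ f)=\mathbb E|\nabla f|^2$ is the Wasserstein metric. In this case,
Theorem~\ref{thm:definite} gives the known splitting of that metric into mean and covariance \cite{Taka}, which the map $\Phi$
generalizes. So the Euclidean factor does occur.

\subsection{Nilpotent algebras}

\begin{Proposition}\label{prop:wild}
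For every non-zero real polynomial $P$ in $n$ variables, there are a nilpotent Jordan algebra, an orbit $\Oc$, and a linear
map $\ell$ with $\ell(\Oc)=\R^n$, such that $\xi\in\Oc$ is regular iff $P(\ell(\xi))\ne0$.
\end{Proposition}

\begin{proof}
Every real polynomial that does not vanish at the origin is a constant multiple of the determinant of an affine pencil of real
symmetric matrices \cite{HMV}. After a translation, this gives symmetric forms $A_0,\dots,A_n$ on a space $X$ such that
$A(t)=A_0+\sum t_iA_i$ is degenerate iff $P(t)=0$. Adjoin to $X$ basis vectors $y_i$, $y_i'$ $(1\le i\le n)$ and $\omega$. Define a
commutative product by
\[
a\circ b=A_0(a,b)\omega+\sum_iA_i(a,b)y_i'\quad(a,b\in X),\qquad y_i\circ y_i'=\omega,
\]
with all other products zero. All products of four elements vanish, so this is a Jordan algebra.

Take an orbit on which $\xi(\omega)=1$, and put $\ell_i(\xi)=\xi(y_i')$. The flow of $L_{y_i}^*$ translates $\ell_i$ and fixes the other
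coordinates, so $\ell(\Oc)=\R^n$. We have $K_\xi=\ker A(\ell(\xi))\oplus\R\omega$. By \eqref{eq:ann}, $\xi$ is regular iff every
$a\in\ker A(\ell(\xi))$ lies in $\ker A_i$ for all $i\ge1$. Such an $a$ lies in $\ker A(t)$ for all $t$, so it is zero.
\end{proof}

\section{Discussion}\label{sec:disc}

The distribution, the metric and the notion of regularity are those of \cite{CJS}, and the formally real case proved there is used in
Theorems~\ref{thm:orbits} and~\ref{thm:definite}. We know of no earlier classification for the remaining semisimple algebras.
Linear symmetric bivector fields have also been studied under compatibility conditions with a flat connection. These conditions select
commutative associative algebras in the work of Benayadi and Boucetta \cite{BB}, and Jacobi--Jordan algebras in that of Mou\v cka and
Rubio \cite{MR}. Neither class contains a non-associative simple Jordan algebra.

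In infinite dimensions, Ciaglia, Di Nocera, Jost and Schwachh\"ofer \cite{CDJS} obtain a metric from the Jordan product on parametric
models over a $W^*$-algebra, under regularity conditions on the model. Theorem~\ref{thm:JBW} addresses the canonical distribution
itself. It shows, for instance, that \eqref{eq:reg} fails at every faithful normal state of an infinite factor. For a faithful state on a complex factor,
equation \eqref{eq:kc} amounts to inverting $1+\sigma_{-i}$. That special case is close to the work of Elliott and Zsid\'o \cite{EZ}, who relate the
spectrum of an analytic generator to uniform continuity of the automorphism group. The proof above does not use their results, and it also covers
real forms and functionals that are neither positive nor faithful.

We have not treated JBW-algebras with non-trivial centre, nor Banach manifold structures on the orbits in Theorem~\ref{thm:JBW}.
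The statement must change when there is a centre, since on an associative JBW-algebra every functional is regular.

\begin{thebibliography}{99}\small

\bibitem{ARU} Ayupov Sh., Rakhimov A., Usmanov Sh., Jordan, real and Lie structures in operator algebras, Kluwer, Dordrecht, 1997.

\bibitem{BB} Benayadi S., Boucetta M., On para-K\"ahler Lie algebroids and generalized pseudo-Hessian structures, arXiv:1610.09682.

\bibitem{CDJS} Ciaglia F.M., Di Nocera F., Jost J., Schwachh\"ofer L., Parametric models and information geometry on $W^*$-algebras, arXiv:2207.09396.

\bibitem{CJS20} Ciaglia F.M., Jost J., Schwachh\"ofer L., From the Jordan product to Riemannian geometries on classical and quantum states, \textit{Entropy} \textbf{22} (2020), 637, arXiv:2005.02023.

\bibitem{CJS} Ciaglia F.M., Jost J., Schwachh\"ofer L., Information geometry, Jordan algebras, and a coadjoint orbit-like construction, \textit{SIGMA} \textbf{19} (2023), 078, arXiv:2112.09781.

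\bibitem{EZ} Elliott G.A., Zsid\'o L., Almost uniformly continuous automorphism groups of operator algebras, \textit{J.~Operator Theory} \textbf{8} (1982), 227--277.

\bibitem{FK} Faraut J., Kor\'anyi A., Analysis on symmetric cones, Clarendon Press, Oxford, 1994.

\bibitem{HOS} Hanche-Olsen H., St{\o}rmer E., Jordan operator algebras, Pitman, Boston, 1984.

\bibitem{HMV} Helton J.W., McCullough S.A., Vinnikov V., Noncommutative convexity arises from linear matrix inequalities, \textit{J.~Funct. Anal.} \textbf{240} (2006), 105--191.

\bibitem{Jac58} Jacobson N., Nilpotent elements in semi-simple Jordan algebras, \textit{Math. Ann.} \textbf{136} (1958), 375--386.

\bibitem{Jac} Jacobson N., Structure and representations of Jordan algebras, American Mathematical Society, Providence, RI, 1968.

\bibitem{KP} Kwapie\'n S., Pe{\l}czy\'nski A., The main triangle projection in matrix spaces and its applications, \textit{Studia Math.} \textbf{34} (1970), 43--68.

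\bibitem{Li} Li B., Real operator algebras, World Scientific, River Edge, NJ, 2003.

\bibitem{MR} Mou\v cka F., Rubio R., Symmetric Poisson geometry, totally geodesic foliations and Jacobi--Jordan algebras, arXiv:2508.15890.

\bibitem{Taka} Takatsu A., Wasserstein geometry of Gaussian measures, \textit{Osaka J.~Math.} \textbf{48} (2011), 1005--1026.

\bibitem{Tak} Takesaki M., Theory of operator algebras II, Springer, Berlin, 2003.

\bibitem{Up} Upmeier H., Derivations of Jordan $C^*$-algebras, \textit{Math. Scand.} \textbf{46} (1980), 251--264.

\end{thebibliography}
\end{document}
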